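\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xs}[2]{X_{#1,\,#2}}
\newcommand{\Bs}[2]{B_{#1,\,#2}}
\newcommand{\Ss}[2]{S_{#1,\,#2}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\nn}[1]{n_{\mathrm{#1}}}

\begin{document}

\title{Rulings on del Pezzo surfaces with $\frac13(1,1)$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
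\maketitle

\begin{abstract}
We give a short proof of the theorem of Corti and Heuberger that
non-smooth del Pezzo surfaces with $\frac13(1,1)$ points form $29$
qG-deformation families, arranged in six cascades. A ruling of the
minimal resolution has only four kinds of singular fibre. Starting
from any ruling we find one whose fibres meet the $(-3)$-curves at
most once, and we read the classification from it.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper contains:
\begin{enumerate}[(I)]
\item A new proof of the classification, due to Corti and Heuberger
  \cite{CH}, of non-smooth del Pezzo surfaces with $\frac13(1,1)$
  points. It includes the existence and irreducibility of the $29$
  families, their invariants and their cascade structure.
\item A model for each surface with no floating curve, obtained by
  modifying at most two fibres of a Hirzebruch surface.
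\end{enumerate}

The families are listed in table~\ref{tab:families} and the models in
table~\ref{tab:models}. The statements are in \S~\ref{sec:results},
some background is in \S~\ref{sec:context}, and
\S~\ref{sec:structure} is a guide to the proof.

\subsection{Our results}
\label{sec:results}

\subsubsection{The classification and the cascades}

\begin{dfn}
Throughout, a \emph{del Pezzo surface} is a normal complex projective
surface $X$ with $-K_X$ ample, having $k\geq1$ singular points, all of
type $\frac13(1,1)$. Its \emph{degree} is $d=K_X^2$. Its \emph{Fano
index} $f$ is the largest integer that divides $-K_X$ in the group
$\Cl X$ of Weil divisor classes. A \emph{floating curve} is a
$(-1)$-curve contained in the nonsingular locus of $X$.

Two del Pezzo surfaces are in the same \emph{family} if a chain of
qG-deformations of del Pezzo surfaces joins them.\footnote{Allowing
other cyclic quotient singularities along the chain gives the same
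families. The qG-deformation spaces remain smooth
\cite[Lemma~6]{ACC}, and the fibres with only $\frac13(1,1)$ points
form a Zariski open, hence connected, subset of each.}
\end{dfn}

We write
\[
(d_1,\dots,d_6)=\Bigl(\frac{25}3,\ \frac{17}3,\ 5,\ \frac73,\ \frac53,\ 2\Bigr).
\]
The main theorem is the classification of \cite[Theorems~3 and~4]{CH}.

\begin{thm}
\label{thm:main}
Del Pezzo surfaces with $k\geq1$ $\frac13(1,1)$ points form exactly
$29$ families. Each family is irreducible and is determined by
$(k,d,f)$.
\begin{enumerate}[(1)]
\item Three families have $f\geq2$:
  \begin{itemize}
  \item $\Ss1{25/3}=\PP(1,1,3)$, with $(k,d,f)=(1,\frac{25}3,5)$;
  \item $\Bs1{16/3}$, the quasi-smooth $X_4\subset\PP(1,1,1,3)$, with
    $(k,d,f)=(1,\frac{16}3,2)$;
  \item $\Bs2{8/3}$, the quasi-smooth $X_6\subset\PP(1,1,3,3)$, with
    $(k,d,f)=(2,\frac83,2)$.
  \end{itemize}
\item The other $26$ have $f=1$. There is one, denoted by $\Xs kd$,
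  for each pair $(k,d)\neq(1,\frac{25}3)$ with $1\leq k\leq6$,
  $0<d\leq d_k$ and $d\equiv d_k\pmod\ZZ$.
\end{enumerate}
If $r$ is the Picard rank of the minimal resolution and
$-\chi(X,\Theta_X)$ is the number of moduli, then
\begin{equation}
\label{eq:invariants}
h^0(X,-K_X)=1+d-\frac k3,\qquad r=10-d+\frac k3,\qquad
-\chi(X,\Theta_X)=10-2d-\frac{4k}3.
\end{equation}
\end{thm}

The same argument gives the finer statements \cite[Theorem~6 and
Corollary~8]{CH}.

\begin{thm}
\label{thm:floating}
A del Pezzo surface has no floating curve if and only if it belongs to
one of the eight families
\[
\Ss1{25/3},\quad \Bs1{16/3},\quad \Xs2{17/3},\quad \Bs2{8/3},\quad
\Xs35,\quad \Xs4{7/3},\quad \Xs5{5/3},\quad \Xs62 .
\]
Each of $\Ss1{25/3}$, $\Xs2{17/3}$, $\Xs35$, $\Xs5{5/3}$ and $\Xs62$
consists of one surface.
\end{thm}

\begin{rem}
According to \cite[Remark~7]{CH}, the family $\Xs4{7/3}$ also consists
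of one surface. In fact its members depend on a cross-ratio, see
remark~\ref{rem:crossratio}. The list of families is not affected.
\end{rem}

\begin{cor}
\label{cor:cascade}
Every surface of $\Xs kd$ is the blow-up, at $d_k-d$ distinct
nonsingular points, of a surface of $\Xs k{d_k}$, or of $\PP(1,1,3)$
if $k=1$. If $k=1$ and $d<\frac{16}3$, or $k=2$ and $d<\frac83$, it is
also a blow-up at distinct nonsingular points of a surface of
$\Bs1{16/3}$ or $\Bs2{8/3}$ respectively.
\end{cor}

\subsubsection{Comments on the literature and on our proof}

Corti and Heuberger first bound $k$ and $d$, using the inequality
$\widehat c_2\geq0$ for the orbifold second Chern class, lattice
theory and coverings. They then list the extremal contractions of
surfaces with $\frac13(1,1)$, $A_1$ and $A_2$ points, and examine a
tree of directed minimal model programs for each $k\leq6$. Cavey and
Prince \cite{CP} use the same method for one $\frac1n(1,1)$ point, and
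Miura \cite{Mi} develops it to allow $\frac14(1,1)$ points. Our
surfaces also occur in the much larger classification of log del Pezzo
surfaces of index three by Fujita and Yasutake \cite{FY}, which
follows Nakayama \cite{Na}.

The proof below works on smooth surfaces. It needs no preliminary
bound on $k$, no list of singular extremal contractions or of surfaces
of rank one, and no trees. The main observation is that, if $k\geq3$,
the minimal resolution contains a chain of curves with
self-intersections
\[
-3,\ -1,\ -3,\ -1,\ -3 .
\]
This chain is a fibre of a morphism $X\to\PP^1$, and $d>0$ allows at
most one other fibre to contain singular points. That settles
$k=3,4,5,6$ together and excludes $k\geq7$.

Studying a log del Pezzo surface through a ruling of its resolution is
an old idea, used extensively by Zhang \cite{Zh1,Zh2}. The least
intersection number of a fibre with the exceptional divisor is the
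\emph{height} of Palka and Pe\l ka \cite{PP}, who use it to classify
surfaces of rank one. Cascades, and the cascade for $k=1$, are due to
Reid and Suzuki \cite{RS}. The examples with $k=2,3,5,6$ in
\S~\ref{sec:low} are taken from \cite[\S~3.5]{CH}, and the adjoint
divisor with which we check them is the one used in \cite{FY}.

\subsection{Context}
\label{sec:context}

The point $\frac13(1,1)$ is the simplest qG-rigid quotient
singularity, and the classification was made to test the mirror
symmetry conjectures of \cite{ACC}. For that purpose \cite{CH} also
constructs a member of each family in a rep quotient variety, and
finds toric degenerations for $26$ families. These two results are
additional to the classification. We neither use nor reprove them.

\subsection{Structure of the paper}
\label{sec:structure}

Section~\ref{sec:tables} fixes notation and explains the tables.
Section~\ref{sec:invariants} collects basic facts and proves
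\eqref{eq:invariants}. Section~\ref{sec:constructions} gives the
examples needed for existence. Section~\ref{sec:rulings} describes the
singular fibres of a ruling. The main step is
\S~\ref{sec:models}, which finds the surfaces with no floating curve.
In \S~\ref{sec:cascades} we deduce the results stated above.

\section{Tables}
\label{sec:tables}

This section introduces the notation of the paper and its three
tables.

\subsection{Notation}

Let $\mu\colon Y\to X$ be the minimal resolution of a del Pezzo
surface. Its exceptional divisor $E=E_1+\dots+E_k$ is a sum of
disjoint $(-3)$-curves; a $(-m)$-curve is always smooth and rational.
We put
\[
L=\mu^*(-3K_X)=-3K_Y-E .
\]
Since $K_Y\cdot E_i=1$, we have $d=K_Y^2+k/3$. Floating curves are the
$(-1)$-curves of $Y$ disjoint from $E$. A \emph{bridge} is a
$(-1)$-curve of $Y$ that meets two different components of $E$.

A \emph{ruling} is a morphism $Y\to\PP^1$ with general fibre
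$F\cong\PP^1$. A curve is \emph{vertical} if it lies in a fibre, and
\emph{horizontal} otherwise.

\subsection{How to read the tables}
\label{sec:operations}

Table~\ref{tab:families} spells out theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The degrees of the $29$ families}
\label{tab:families}
\begin{tabular}{clcc}
\toprule
$k$ & $f=1$ & $f=2$ & $f=5$\\
\midrule
1 & $\frac13,\frac43,\frac73,\frac{10}3,\frac{13}3,\frac{16}3,\frac{19}3,\frac{22}3$ & $\frac{16}3$ & $\frac{25}3$\\
2 & $\frac23,\frac53,\frac83,\frac{11}3,\frac{14}3,\frac{17}3$ & $\frac83$ &\\
3 & $1,2,3,4,5$ &&\\
4 & $\frac13,\frac43,\frac73$ &&\\
5 & $\frac23,\frac53$ &&\\
6 & $1,2$ &&\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:fibres} shows four types of singular fibre. The $C_j$
are $(-1)$-curves and the $E_i$ are $(-3)$-curves. Types I, III and IV
are chains, in the order written. In type II the $C_j$ are disjoint
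and each meets $E_1$ once. The last column names certain pairs of
components of multiplicity one, for use in lemma~\ref{lem:parity}.

\begin{table}[ht]
\centering
\caption{Singular fibres}
\label{tab:fibres}
\begin{tabular}{cll}
\toprule
Type & Fibre & Neighbours\\
\midrule
I & $C_1+C_2$ & $\{C_1,C_2\}$\\
II & $E_1+C_1+C_2+C_3$ & $\{E_1,C_j\}$, $j=1,2,3$\\
III & $C_1+E_1+2C_0+E_2+C_2$ & $\{C_1,E_1\}$, $\{E_1,E_2\}$, $\{E_2,C_2\}$\\
IV & $E_1+3C_1+2E_2+3C_2+E_3$ & $\{E_1,E_3\}$\\
\bottomrule
\end{tabular}
\end{table}

The last three types arise from a smooth fibre, which becomes $E_1$,
by the following \emph{operations}.
\begin{itemize}
\item[II.] Blow up three distinct points of the fibre.
\item[III.] Blow up one point, obtaining a fibre with two components.
  Then blow up the node and one other point on each component.
\item[IV.] Blow up one point, then the node of the new fibre, then
  both nodes of the resulting fibre.
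\end{itemize}
We say that $X$ \emph{has model} $\mT_k$ or $\mB_k$ if $Y$ is obtained
from the Hirzebruch surface in that row of table~\ref{tab:models} by
applying the listed operations to distinct fibres. The last column is
justified in \S~\ref{sec:cascades}.

\begin{table}[ht]
\centering
\caption{Models of the surfaces with no floating curve}
\label{tab:models}
\begin{tabular}{cclccl}
\toprule
Model & Surface & Operations & $k$ & $d$ & Family\\
\midrule
$\mT_1$ & $\FF_3$ & none & 1 & $25/3$ & $\Ss1{25/3}$\\
$\mT_2$ & $\FF_2$ & II, with one point on the negative section & 2 & $17/3$ & $\Xs2{17/3}$\\
$\mT_3$ & $\FF_0$ & IV & 3 & $5$ & $\Xs35$\\
$\mT_4$ & $\FF_0$ & IV and II & 4 & $7/3$ & $\Xs4{7/3}$\\
$\mT_5$ & $\FF_0$ & IV and III & 5 & $5/3$ & $\Xs5{5/3}$\\
$\mT_6$ & $\FF_0$ & IV and IV & 6 & $2$ & $\Xs62$\\
$\mB_1$ & $\FF_1$ & II, with no point on the negative section & 1 & $16/3$ & $\Bs1{16/3}$\\
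$\mB_2$ & $\FF_0$ & II and II & 2 & $8/3$ & $\Bs2{8/3}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Invariants}
\label{sec:invariants}

Here we describe the negative curves on $Y$ and prove
\eqref{eq:invariants}. We use the classical theory of smooth surfaces
\cite{BHPV} freely.

The divisor $L$ satisfies
\begin{equation}
\label{eq:ample}
L^2>0,\qquad\text{and}\qquad L\cdot C>0\ \text{ for every irreducible
curve } C\not\subset E .
\end{equation}
Conversely, let $E$ be a sum of $k\geq1$ disjoint $(-3)$-curves on a
smooth projective surface $Y$. These curves contract to
$\frac13(1,1)$ points of a projective surface \cite{Ar}. If
$L=-3K_Y-E$ satisfies \eqref{eq:ample}, that surface is del Pezzo by
the Nakai--Moishezon criterion.

We need the following case of Kawamata--Viehweg vanishing
\cite[\S~2.5]{KM}: if $D$ is a divisor on $Y$, $0\leq a<1$ is
rational, and $D-K_Y-aE$ is nef and big, then $H^i(Y,D)=0$ for $i>0$.
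With $a=\frac13$ and $a=\frac23$ it gives
\begin{equation}
\label{eq:vanishing}
H^i(Y,mL)=0\quad(m\geq0),\qquad H^i(Y,-K_Y)=0\qquad\text{for }i>0 .
\end{equation}

\begin{lem}
\label{lem:basic}
Let $X$ be a del Pezzo surface.
\begin{enumerate}[(a)]
\item $Y$ is rational, and has a ruling.
\item An irreducible curve $C\not\subset E$ with $C^2<0$ is a
  $(-1)$-curve, and $E\cdot C\leq2$.
\item Contracting a floating curve gives a del Pezzo surface $X'$ of
  degree $d+1$. The image of the curve lies on no $(-1)$-curve of the
  minimal resolution of $X'$.
\item The formulas \eqref{eq:invariants} hold.
\item If $k\leq3$, every ruling has $E\cdot F\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $H^1(\oo_Y)=0$ by \eqref{eq:vanishing}. The plurigenera
vanish because $L$ is nef and $L\cdot K_Y=-3d<0$. So $Y$ is rational
by Castelnuovo's criterion, and it has a ruling because
$Y\neq\PP^2$.

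(b) By \eqref{eq:ample}, $-3K_Y\cdot C>E\cdot C\geq0$. Adjunction
shows that $C$ is a $(-1)$-curve, and then $E\cdot C<3$.

(c) If $C$ is the contracted curve, $-K_{X'}$ pulls back to $-K_X+C$.
This has square $d+1$ and is positive on every curve other than $C$,
so $-K_{X'}$ is ample. A $(-1)$-curve through the image of $C$ would
give a $(-2)$-curve on $Y$, contrary to (b).

(d) Noether's formula gives $r=10-K_Y^2$. We have
$\lfloor\mu^*(-K_X)\rfloor=-K_Y-E$, and every member of $|-K_Y|$
contains $E$ since $-K_Y\cdot E_i<0$. By \eqref{eq:vanishing} and
Riemann--Roch,
\begin{equation}
\label{eq:h0}
h^0(X,-K_X)=h^0(Y,-K_Y-E)=h^0(Y,-K_Y)=1+K_Y^2=1+d-\frac k3 .
\end{equation}
The third formula is not used later. Put
$\mathcal T=\Theta_Y(-\log E)$. A vector field near a singular point
is an invariant vector field on $\CC^2$; it vanishes at the origin, so
$\mu_*\mathcal T=\Theta_X$. Near $E_i$ the surface $Y$ is the total
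space of $\oo_{\PP^1}(-3)$, on which $\mathcal T$ is an extension of
the pull-back of $\oo_{\PP^1}(2)$ by $\oo$. Neither has $H^1$, so
$R^1\mu_*\mathcal T=0$. Hence
\[
\chi(\Theta_X)=\chi(\Theta_Y)-k\,\chi\bigl(\oo_{\PP^1}(-3)\bigr)=2K_Y^2-10+2k .
\]

(e) By \eqref{eq:h0}, $|-K_Y-E|$ is nonempty. Thus
$E\cdot F\leq-K_Y\cdot F=2$.
\end{proof}

\section{Constructions}
\label{sec:constructions}

We construct one surface at the bottom of each cascade, and we
identify the surfaces with models $\mB_1$ and $\mB_2$. No other
examples are needed.

\subsection{Surfaces of low degree}
\label{sec:low}

\begin{pro}
\label{pro:low}
For each $k=1,\dots,6$ there is a del Pezzo surface with $k$ singular
points and $d\leq1$.
\end{pro}

\begin{proof}
We choose a smooth surface $Z$ and a nodal curve $D\subset Z$ with $k$
rational components, and put $H=-2K_Z-D$.
\begin{itemize}
\item For $k=1,2,3$, let $Z$ be a general smooth surface with $-K_Z$
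  ample and $K_Z^2=k$. Let $D\in|-K_Z|$ be, respectively, a nodal
  rational curve, the two lines over a bitangent of the branch
  quartic, and a triangle of lines. There are $k$ nodes, and $H=-K_Z$.
\item For $k=4$, let $Z=\PP^1\times\PP^1$ with coordinates $(t,y)$.
  Let $D$ consist of the graph $y=\varphi(t)$ of a map of degree $3$
  and three general lines $y=\mathrm{const}$. There are $9$ nodes, and
  $H$ is the class of a line $t=\mathrm{const}$.
\item For $k=5$, let $D$ be five general lines in $Z=\PP^2$. There are
  $10$ nodes, and $H=\oo(1)$.
\item For $k=6$, let $D$ be three lines from each ruling of
  $Z=\PP^1\times\PP^1$. There are $9$ nodes, and $H=\oo(1,1)$.
\end{itemize}
Let $\pi\colon Y\to Z$ be the blow-up of the nodes. The strict
transform $E$ of $D$ consists of $k$ disjoint $(-3)$-curves, and
$\frac19L^2=K_Y^2+\frac k3$ takes the values
$\frac13,\frac23,1,\frac13,\frac23,1$. Also $-2K_Y-E=\pi^*H$, so
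\[
2L=3\pi^*H+E .
\]
As $H$ is nef, \eqref{eq:ample} holds provided that every curve $C$
with $\pi^*H\cdot C=0$ meets $E$. The exceptional curves do. There are
other such curves only when $k=4$, namely the strict transforms of the
lines $t=\mathrm{const}$. Such a line meets $D$ four times and
contains at most one node, because all the nodes lie on the graph. So
its strict transform meets $E$.
\end{proof}

\subsection{The two families of hypersurfaces}

\begin{pro}
\label{pro:B}
The del Pezzo surfaces with model $\mB_1$ are the quasi-smooth
$X_4\subset\PP(1,1,1,3)$. Those with model $\mB_2$ are the
quasi-smooth $X_6\subset\PP(1,1,3,3)$. All of them have $f=2$.
\end{pro}

\begin{proof}
In suitable coordinates the quasi-smooth hypersurfaces are
\[
x_0y=g(x_1,x_2)\qquad\text{and}\qquad y_0y_1=g_0(x_0,x_1)\,g_1(x_0,x_1),
\]
where $g$ is a quartic, $g_0$ and $g_1$ are cubics, and $g$ and
$g_0g_1$ have distinct roots. They have respectively one and two
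$\frac13(1,1)$ points, where all the $x_i$ vanish. They are del Pezzo
surfaces since $-K_X=\oo(2)$.

In the first case $(x_0:x_1:x_2)$ is a birational morphism
$Y\to\PP^2$. It contracts exactly the four curves $x_0=g=0$. So $Y$ is
the blow-up of four distinct collinear points, which is model $\mB_1$.
Any four such points arise from some $g$.

In the second case $(y_0:g_0)=(g_1:y_1)$ and $(x_0:x_1)$ define a
birational morphism $Y\to\PP^1\times\PP^1$. It contracts exactly the
six curves $y_1=g_0=0$ and $y_0=g_1=0$, to the roots of $g_0$ on one
fibre and the roots of $g_1$ on another. This is model $\mB_2$.
Conversely, if a del Pezzo surface has model $\mB_2$, the six points
have distinct second coordinates by lemma~\ref{lem:basic}(b), so they
arise in this way.

Finally $f\geq2$, and $f$ divides $-K_X\cdot F=2$ because in both
models a general fibre $F$ misses $E$.
\end{proof}

\section{Rulings}
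\label{sec:rulings}

We determine the singular fibres of a ruling of $Y$, and then compare
the ways of contracting them. We use these standard facts
\cite[Chapters~III and~V]{BHPV}.
\begin{itemize}
\item A singular fibre is a normal crossing tree of smooth rational
  curves of negative self-intersection. A divisor of square zero
  supported on it is a rational multiple of the whole fibre.
\item On a smooth rational surface, a smooth rational curve of square
  zero is a fibre of a ruling.
\item A surface with a ruling without singular fibres is some $\FF_n$.
  It has at most one negative curve, and an elementary transformation
  changes $n$ by $\pm1$.
\end{itemize}

For each pair of neighbours in table~\ref{tab:fibres}, one can blow
down the remaining components in turn, and the pair becomes a
configuration of type I. In type III, for example, contract $C_0$,
then $C_2$, then either $E_2$ or $C_1$. Every component of
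multiplicity one has a neighbour. So each configuration can be blown
down onto any component of multiplicity one, which then has square
zero.

\begin{lem}
\label{lem:fibres}
Every singular fibre of a ruling of $Y$ is of type I, II, III or IV.
Conversely, a configuration of one of these types on $Y$ is a fibre of
a ruling.
\end{lem}

\begin{proof}
The converse follows from the preceding paragraph. By
lemma~\ref{lem:basic}(b), a singular fibre consists of $(-1)$-curves
and components of $E$. If it contains a configuration of type I or IV,
it equals that configuration. Suppose that it contains neither. Then
its $(-1)$-curves are disjoint, and each meets one or two of its
$(-3)$-curves. The $(-3)$-curves are thus the vertices of a tree whose
edges are bridges. This tree has no path of length two, so it has one
or two vertices.

Each component has intersection number zero with the fibre. So the
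multiplicity of a $(-1)$-curve is the sum of the adjacent
multiplicities, and that of a $(-3)$-curve is one third of the sum of
the adjacent multiplicities. If there is one $(-3)$-curve, it
therefore meets three $(-1)$-curves, and we have type II. Suppose that
there are two, with multiplicities $a$ and $b$, meeting $p$ and $q$
further curves besides the bridge. Then
\[
3a=(a+b)+pa,\qquad 3b=(a+b)+qb .
\]
So $b/a=2-p$ and $a/b=2-q$ are both positive integers. Hence $p=q=1$,
and we have type III.
\end{proof}

Let $\nn I,\dots,\nn{IV}$ be the numbers of fibres of each type.
Counting components gives
\begin{equation}
\label{eq:K2}
K_Y^2=8-\nn I-3\nn{II}-4\nn{III}-4\nn{IV}.
\end{equation}
If $E\cdot F=0$, then $k=\nn{II}+2\nn{III}+3\nn{IV}$, and so
\begin{equation}
\label{eq:degree}
0<d=8-\nn I-\tfrac83\nn{II}-\tfrac{10}3\nn{III}-3\nn{IV},
\qquad\text{whence}\qquad \nn{II}+\nn{III}+\nn{IV}\leq2 .
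\end{equation}

\begin{dfn}
A \emph{marking} of a ruling is a choice of a component of
multiplicity one in each singular fibre. Contracting the unmarked
components gives a morphism $Y\to\FF_n$. We call $n$ the \emph{parity}
of the marking.
\end{dfn}

\begin{lem}
\label{lem:parity}
Suppose that $E\cdot F=0$. Then every marking has parity $0$ or $1$,
and moving one mark to a neighbour changes the parity. If the parity
is $1$, there is a section that is a $(-1)$-curve, meets the marked
components and misses the unmarked ones.
\end{lem}

\begin{proof}
Let $n\geq1$. The strict transform of the negative section of $\FF_n$
is horizontal, so it is not in $E$. By lemma~\ref{lem:basic}(b) it is
a $(-1)$-curve. Hence $n=1$ and no point of the section is blown up.
Moving a mark to a neighbour changes $\FF_n$ by one elementary
transformation.
\end{proof}

\section{Models}
\label{sec:models}

In this section we show that a del Pezzo surface with no floating
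curve has one of the eight models of table~\ref{tab:models}. We first
replace an arbitrary ruling by one with $E\cdot F\leq1$.

\begin{pro}
\label{pro:large}
If $k\geq3$, then $Y$ has a ruling with $E\cdot F=0$ and a fibre of
type IV.
\end{pro}

\begin{proof}
It is enough to find a configuration of type IV, that is, two disjoint
bridges joining one component of $E$ to two different others. By
lemma~\ref{lem:fibres} it is a fibre of a ruling. By
lemma~\ref{lem:basic}(b) the two bridges meet no further component of
$E$, so this ruling has $E\cdot F=0$.

Take any ruling. We may assume that it has no fibre of type IV.

\paragraph{Case 1: $E$ has both horizontal and vertical components.}
A horizontal component of $E$ meets each fibre of type II or III in a
$(-1)$-curve, which is then a bridge. In a fibre of type III this
curve is not $C_0$, since $C_0$ already meets $E$ twice. So it and
$C_0$ are the two bridges that we want.

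If there is no fibre of type III, the vertical components of $E$ lie
in distinct fibres of type II. Each is joined to each horizontal
component by a bridge in its own fibre, and these bridges are pairwise
disjoint. A complete bipartite graph with $k\geq3$ vertices contains a
path of length two, so we are done.

\paragraph{Case 2: $E$ is vertical.}
Since $k\geq3$, \eqref{eq:degree} shows that $E$ lies in exactly two
fibres, and that one of them has type III. Choose a marking with a
$(-3)$-curve marked in both. The two $(-3)$-curves of the fibre of
type III are neighbours, so we can arrange that the parity is $1$. The
section given by lemma~\ref{lem:parity} is a bridge between the two
marked $(-3)$-curves. It is disjoint from the curve $C_0$ of the fibre
of type III, which is the second bridge.

\paragraph{Case 3: every component of $E$ is horizontal.}
Here $E\cdot F\geq k\geq3$, so $k\geq4$ by
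lemma~\ref{lem:basic}(e). There are singular fibres, since $Y$ has
several negative curves. They all have type I, so $E\cdot F\leq4$ by
lemma~\ref{lem:basic}(b). Thus $E$ consists of four sections, and both
components of every singular fibre are bridges.

In each singular fibre one component joins $E_1$ to some $E_j$. If $j$
were always the same, contracting the other components would give a
Hirzebruch surface with two $(-3)$-curves. So two different fibres
contain bridges from $E_1$ to two different components of $E$.
\end{proof}

\begin{pro}
\label{pro:small}
If $k\leq2$ and $X$ has no floating curve, then $Y$ has a ruling with
$E\cdot F\leq1$.
\end{pro}

\begin{proof}
Take any ruling. By lemma~\ref{lem:basic}(e) we may assume that
$E\cdot F=2$, with $E_1$ horizontal. At most one component of $E$ is
vertical, so $\nn{II}\leq1$ and $\nn{III}=\nn{IV}=0$. Since
$(K_Y+E)\cdot F=0$, the Hodge index theorem gives
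\[
0\geq(K_Y+E)^2=K_Y^2-k .
\]
So $K_Y^2\leq2$, and $\nn I\geq3$ by \eqref{eq:K2}. No curve is
floating, so each component of a fibre of type I meets $E$ exactly
once. In three such fibres choose a component that meets $E_1$.
Together with $E_1$ they form a configuration of type II disjoint from
$E-E_1$. It is a fibre of a new ruling, which has $E\cdot F=0$.
\end{proof}

\begin{thm}
\label{thm:models}
A del Pezzo surface with no floating curve has one of the models
$\mT_1,\dots,\mT_6$, $\mB_1$, $\mB_2$.
\end{thm}

\begin{proof}
Take the ruling given by proposition~\ref{pro:large}
or~\ref{pro:small}. As $E\cdot F\leq1$, a fibre of type I would
contain a floating curve. So $\nn I=0$.

\paragraph{The case $k\geq3$.}
By \eqref{eq:degree}, there is at most one singular fibre besides the
given one of type IV. Mark a $(-3)$-curve of multiplicity one in each
singular fibre. The two ends of the fibre of type IV are neighbours,
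so we can arrange that the parity is $0$. This gives $\mT_3$, $\mT_4$,
$\mT_5$ or $\mT_6$.

\paragraph{The case $k\leq2$ and $E\cdot F=1$.}
Let $E_1$ be the horizontal component, which is a section. If $k=1$
there is no singular fibre, and $Y=\FF_3$. This is $\mT_1$. If $k=2$
there is one singular fibre, of type II, and $E_1$ meets one of its
three $(-1)$-curves. Contracting all three gives $\FF_2$, with $E_1$
as negative section. This is $\mT_2$.

\paragraph{The case $k\leq2$ and $E\cdot F=0$.}
A marking that consists of $(-1)$-curves has parity $0$, since
otherwise the section of lemma~\ref{lem:parity} is floating. A fibre
of type III would be the only singular fibre, and its two ends, being
three moves apart, would have different parities. So there is none,
and the singular fibres are $k$ fibres of type II. Mark a $(-1)$-curve
in each, and then move the $k$ marks to the $(-3)$-curves. The parity
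becomes $1$ if $k=1$ and $0$ if $k=2$. This gives $\mB_1$ and $\mB_2$.
\end{proof}

\section{Cascades}
\label{sec:cascades}

We now prove the results of \S~\ref{sec:results}. For $0\leq s<d_k$,
let $\mathcal C_{k,s}$ be the class of del Pezzo surfaces obtained by
blowing up $s$ distinct nonsingular points of a del Pezzo surface with
model $\mT_k$. They have degree $d_k-s$. There are
\[
9+6+5+3+2+2=27
\]
such classes. The del Pezzo surfaces with model $\mB_1$, and those
with model $\mB_2$, form two more.

\begin{proof}[Proof of theorem~\ref{thm:main}]
We show that these $29$ classes are the families. The formulas
\eqref{eq:invariants} were proved in lemma~\ref{lem:basic}.

\paragraph{Every surface lies in a class.}
Contract floating curves until none is left. By
lemma~\ref{lem:basic}(c) and theorem~\ref{thm:models}, this presents
$X$ as a blow-up at distinct nonsingular points of a del Pezzo surface
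$X''$ with one of the eight models. We are done unless the model is
$\mB_k$ and there was at least one contraction. In that case let
$X'\to X''$ be the last one.

By lemma~\ref{lem:basic}(c) its centre lies on a smooth fibre of the
ruling of the model. So the resolution of $X'$ has a ruling with
$E\cdot F=0$, with $k$ fibres of type II and one of type I. Mark a
$(-1)$-curve in each, choosing the mark in the fibre of type I so that
the parity is $1$. The section of lemma~\ref{lem:parity} and the
unmarked component of that fibre are disjoint floating curves.
Contract these two instead, and continue. The degree now exceeds that
of $\mB_k$, so the process ends at a surface with model $\mT_k$.

\paragraph{Every class is nonempty.}
For $\mB_1$ and $\mB_2$ this is proposition~\ref{pro:B}. The surface
of proposition~\ref{pro:low} has $d\leq1$, so by the previous step it
lies in $\mathcal C_{k,s}$ with $s$ as large as possible. Contracting
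its $s$ exceptional curves one at a time gives a member of every other
$\mathcal C_{k,s'}$.

\paragraph{The Fano index.}
If $s>0$, a floating curve has anticanonical degree $1$, so $f=1$.
Each of $\mT_2,\dots,\mT_6$ contains a bridge $C$. If $-K_X=fA$, then
$3A$ is Cartier and $1=L\cdot C=f\,(\mu^*(3A)\cdot C)$, so again
$f=1$. Model $\mT_1$ is $\PP(1,1,3)$, with $f=5$. Models $\mB_1$ and
$\mB_2$ have $f=2$. So the $29$ classes have the $29$ distinct triples
$(k,d,f)$ of the statement.

\paragraph{Different classes lie in different families.}
The index one cover of a $\frac13(1,1)$ point is smooth, so a
qG-deformation is locally trivial at each singular point. Blowing up
the singular locus gives a smooth family of pairs $(Y,E)$. In it the
lattice $H^2(Y,\ZZ)$ and the classes of $K_Y$ and the $E_i$ are
locally constant. Since
$\Cl X=H^2(Y,\ZZ)/\langle E_1,\dots,E_k\rangle$, so are $k$, $d$ and
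$f$.

\paragraph{Each class is one irreducible family.}
Fix a class. Its resolutions are obtained from a fixed $\FF_n$ by a
fixed pattern of blow-ups. Given the earlier centres, each centre is
either determined, or varies in an open subset of a smooth irreducible
curve or of the surface. The choices are therefore parametrised by a
smooth irreducible variety $V$. It carries a smooth projective family
$p\colon\mathcal Y\to V$, with a smooth divisor $\mathcal E$ that cuts
out $k$ disjoint $(-3)$-curves on each fibre.

On a fibre, \eqref{eq:ample} holds if and only if $L-\varepsilon E$ is
ample for some rational $\varepsilon>0$. Indeed, in one direction $-E$
is $\mu$-ample. In the other, $L$ is the sum of an ample divisor and
$\varepsilon E$, and $L\cdot E_i=0$. Ampleness is an open condition,
so \eqref{eq:ample} defines an open subset $U\subset V$, whose points
give exactly the surfaces of the class.

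It remains to contract $\mathcal E$ over $U$. The pair
$(\mathcal Y,\frac13\mathcal E)$ is klt, and the Cartier divisor
$\mathcal L=-3(K_{\mathcal Y/U}+\frac13\mathcal E)$ is nef and big
over $U$. By the relative base point free theorem
\cite[Theorem~3.24]{KM}, $m\mathcal L$ is free over $U$ for all
$m\gg0$. So $\mathcal L$ descends to
\[
\mathcal X=\Proj_U\bigoplus_{m\geq0}p_*\oo(m\mathcal L).
\]
By \eqref{eq:vanishing}, the summands are locally free and commute
with base change. Thus $\mathcal X\to U$ is flat, its fibres are the
surfaces of the class, and $3K_{\mathcal X/U}$ is Cartier. This is a
qG-family over an irreducible base.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:floating}]
The eight families in the statement are the classes $\mathcal C_{k,0}$
and the two classes with $f=2$. By theorem~\ref{thm:models} they
contain every surface with no floating curve. Conversely, a floating
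curve forces $f=1$, and forces $d<d_k$ by lemma~\ref{lem:basic}(c).

We check that in five of the models the centres are unique up to
automorphisms. This is clear for $\mT_1$ and $\mT_3$. For $\mT_2$, the
automorphisms of $\FF_2$ are transitive on fibres, and induce every
affine transformation of a fibre minus the negative section.

For $\mT_5$ and $\mT_6$ use coordinates $(t,y)$ on $\FF_0$, with
fibres $t=\mathrm{const}$. By lemma~\ref{lem:basic}(b), a line
$y=\mathrm{const}$ passes through at most one centre, counting
infinitely near ones. So for $\mT_6$ the two operations can be taken
to start at $(0,0)$ and $(\infty,\infty)$. For $\mT_5$ we can start
operation IV at $(\infty,\infty)$ and operation III at $(0,0)$, with
$(0,1)$ as the other point of the fibre $t=0$. The remaining choice is
a tangent direction at $(0,0)$. It is along neither axis, so rescaling
$t$ makes its slope $1$.
\end{proof}

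\begin{proof}[Proof of corollary~\ref{cor:cascade}]
The first statement says that $\Xs kd=\mathcal C_{k,s}$ with
$s=d_k-d$, which we have proved. In the second, $k\leq2$ and $s\geq4$.
The ruling of the model $\mT_k$ has $E\cdot F=1$, with $E_1$ a
section. By lemma~\ref{lem:basic}(c) the $s$ points lie on distinct
smooth fibres, so they give $s$ fibres of type I. As in
proposition~\ref{pro:small}, $E_1$ and three of the components meeting
it form a fibre of type II of a new ruling, with $E\cdot F=0$. This
ruling has $k$ fibres of type II, and so $\nn I=s-3\geq1$ by
\eqref{eq:degree}.

Mark the $(-3)$-curves. Choose the marks in the fibres of type I so
that the parity is $1$ if $k=1$ and $0$ if $k=2$. The unmarked
components of the fibres of type I are disjoint floating curves, and
contracting them gives a surface with model $\mB_k$.
\end{proof}

\begin{rem}
\label{rem:crossratio}
In model $\mT_4$, let operation IV start at $(\infty,y_0)$, and let
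operation II use the points $(0,y_1)$, $(0,y_2)$, $(0,y_3)$. For every
$c$, the sum of the four lines $t=0$, $t=\infty$, $y=y_0$ and $y=c$
lifts to an effective anticanonical divisor on $Y$. Since
$h^0(Y,-K_Y)=2$, the moving part of $|-K_Y|$ defines the projection
$y\colon Y\to\PP^1$. Its singular fibres lie over $y_0,\dots,y_3$, so
this set of four points, up to projective equivalence, is an invariant
of $X$. A general choice of the $y_i$ gives a del Pezzo surface,
because the set $U$ above is open and nonempty. Hence $\Xs4{7/3}$
contains infinitely many isomorphism classes. This is consistent with
$\chi(X,\Theta_X)=0$, as $\CC^\times$ acts on each of these surfaces
by rescaling $t$.
\end{rem}

\end{document}
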